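\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\Wg}{{\rm Wg}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Semiclassical matrix model for chaotic transport\\ with spin, driving and other internal dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the semiclassical matrix model of chaotic transport to a particle coupled to an arbitrary internal system, such as a spin, a periodic drive or an environment. Links and encounters become non-commuting operators. We prove that the resulting diagrams give the complete expansion, in the inverse channel number $1/M$, of all moments of the scattering matrix in the corresponding random matrix model, with or without time-reversal symmetry. The error bound does not depend on the size of the cavity, on the dimension of the internal system or on its free evolution. At fixed coupling strength, a suitable truncation leaves an error that is exponentially small in $M$.
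\end{abstract}

\section{Introduction}

We study a wave that enters a chaotic cavity through $M$ channels and that, while inside, interacts with a further quantum degree of freedom. This may be its own spin, the phase of a periodic drive, or an environment. When there is no such degree of freedom, random matrix theory (RMT) takes the scattering matrix from a circular ensemble, orthogonal (COE) or unitary (CUE) \cite{beenakker}. Dependence on energy, spin and time is added by closing part of a larger circular matrix with a stub \cite{BBu,BCH,PB}.

The semiclassical approach works instead with sets of trajectories that exchange partners at encounters \cite{RS,MHBH}. For spinless particles at one energy and with ideal leads, Berkolaiko and Kuipers showed that its diagrams reproduce RMT to all orders \cite{BK}. Novaes obtained this equivalence from a matrix integral, first without time-reversal symmetry \cite{N13} and then with it \cite{N15}. Matrix models were later built for energy correlations \cite{N16,N22} and tunnel barriers \cite{bento,oliveira}; see \cite{review} for a recent review. In all of them the weights of links and encounters are numbers.

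With an internal system the weights are operators, and their order along a trajectory matters. Much less is known in this case. Bolte and Waltner summed the series for the conductance and shot noise when the spin is randomized on every link \cite{BW}. For a finite spin-orbit rate, Saito and Nagao derived the first terms and compared them numerically with RMT, noting that the full expansion would need a more systematic method \cite{SN}. For driven cavities \cite{VA,PB,RB} and cavities coupled to an environment \cite{WJP}, the results known to us concern the lowest orders in $1/M$. Rigorous expansions exist for smooth functions of Haar unitaries \cite{parraud}, but their parameter is the inverse size of the matrix. In transport that size may be arbitrarily large compared with $M$, and it is $1/M$ that must control the error.

Here we establish the equivalence for arbitrary internal dynamics. We show that the diagrams of order less than $p$ approximate any moment of the scattering matrix within $(C\kappa p/M)^p$. The parameter $\kappa$ compares the coupling to the internal system with the escape rate, and $C$ depends only on the degree of the moment. Different energies, weak magnetic fields and tunnel barriers are included. The result of \cite{BK,N13,N15} is used as an input.

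\section{RMT treatment}

We use the stub model in discrete time. The cavity has $K$ cells, on which time reversal acts as an involution $x\mapsto\bar x$. One step of the orbital motion is the matrix
\be U_{xy}=W_{\bar xy}, \ee
where $W$ belongs to the COE$(K)$ if this motion is time-reversal symmetric and to the CUE$(K)$ otherwise. Averages over $W$ are written $\langle\cdot\rangle$.

The internal space is $\mathbb{C}^d$, with $d$ arbitrary, and $\|\cdot\|$ is the operator norm. Between two steps, the wave arriving from outside and the wave in cell $x$ are scattered by
\be\label{cell} \begin{pmatrix} r_x&t_x\\ t'_x&A_x\end{pmatrix}, \ee
a matrix of norm at most one with $d\times d$ blocks. The first row gives the wave that leaves and the second the wave that stays. A closed cell has $t_x=t'_x=0$. An ideal channel has $r_x=A_x=0$ and $t_x=t'_x=1$. Tunnel barriers lie in between. Let $r,t,t',A$ be the corresponding block-diagonal operators on $\mathbb{C}^K\otimes\mathbb{C}^d$. The scattering matrix is
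\be\label{S} \S=r+\sum_{\tau\ge0}t\,G_\tau\,t',\qquad G_\tau=U(AU)^\tau. \ee
Replacing $U$ by $zU$ gives a rational function of $z$ whose norm, by flux conservation, is at most one for $|z|<1$. It therefore has no pole in the closed disc. Hence (\ref{S}) converges absolutely and $\|\S\|\le1$.

Only two numbers will enter our estimates. They are any $M>0$ and $\kappa\ge1$ such that
\be\label{hyp} \sum_x\left(1-\|A_x\|^2\right)\ge M,\qquad \frac{1}{2K}\sum_{x,y}\|A_x-A_y\|^2\le\kappa M. \ee
Note that $M\le K$. The main example has $M$ ideal channels and, in the closed cells,
\be\label{ex} A_x=D\,e^{iH_x}, \ee
with $D$ unitary and $H_x$ hermitian. The dwell time is then $K/M$ steps, and one may take $\kappa=2+2\sum_x\|H_x\|^2/M$. There is no condition on $D$. Special cases are the following.
\begin{itemize}
\item A phase $D$ shifts the energy, and numbers $H_x=-H_{\bar x}$ describe a magnetic field.
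\item Spin-orbit coupling corresponds to $H_x=\vec\theta_x\cdot\vec\sigma$ with $\vec\theta_{\bar x}=-\vec\theta_x$.
\item For a drive with a period of $d$ steps, $D$ is the cyclic shift and the $H_x$ are diagonal. Here $d$ typically grows with $K$.
\item For an environment, $D$ is its free evolution and $H_x$ is its interaction with a particle in cell $x$.
\end{itemize}

We are interested in the average of
\be\label{P} P=X_1O_1X_2O_2\cdots O_{m-1}X_m. \ee
Each $X_a$ is a block $(\S-r)_{x_ay_a}$ or the adjoint of one, and the $O_a$ are fixed operators with $\|O_a\|\le1$. All factors share the same $U$, but each may have its own cell matrices (\ref{cell}), subject to (\ref{hyp}). Products of matrix elements are obtained from $O_a$ of rank one, and tensor products by enlarging the internal space. Every polynomial transport statistic is thus a sum of such averages.

\section{Semiclassical diagrammatics}

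\subsection{Diagrams}

When (\ref{S}) is inserted in (\ref{P}), the factor $X_a$ becomes a sum over sequences of cells from $y_a$ to $x_a$. We call such a sequence a \emph{direct} trajectory, or a \emph{partner} trajectory if $X_a$ is an adjoint. It consists of $\tau_a+1$ \emph{steps} joined by $\tau_a$ \emph{passages}.

A step from $y$ to $x$ has an entry \emph{port} labelled $y$ and an exit port labelled $\bar x$. Its amplitude is the element of $W$ with these labels, conjugated for a partner. A passage through $x$ joins an exit port labelled $\bar x$ to an entry port labelled $x$. It carries the operator $A_x$, or its adjoint for a partner. The two ports of a trajectory that lie in no passage are its \emph{ends}.

A \emph{configuration} consists of $\tau=(\tau_1,\tau_2,\ldots)$ and a bijection $\pi$ from direct ports to partner ports. Without time-reversal symmetry, $\pi$ must send entries to entries. A pair of ports matched by $\pi$ is a \emph{bond}, and its two ports are required to have the same label.

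Bonds and passages alternate along closed \emph{cycles} and along open \emph{chains} that connect two ends. A cycle contains $q\ge1$ direct passages and $q$ partner passages. Its $2q$ bonds are labelled alternately $x$ and $\bar x$, for one free cell $x$, and this divides them into two \emph{sides}. On a chain all labels are fixed by the ends.

A \emph{diagram} is a configuration in which $\pi$ maps each step onto a step and no cycle has $q=1$. Matched steps form a \emph{link}, which is parallel if entry is sent to entry and antiparallel otherwise. The cycles are the \emph{encounters}. Passages on chains are what is usually called an encounter in the lead. These are the ribbon graphs of \cite{BK,N15}. A diagram with $L$ links and $V$ encounters has \emph{order} $g=L-V$. Each encounter uses at least two direct passages, so $L\ge2V+1$, and
\be\label{LV} V\le g-1,\qquad L<2g. \ee

We need two known facts. First, the average of a product of $\ell$ elements of $W$ and $\ell$ elements of $W^*$, with $K\ge2\ell$, is the sum of the Weingarten function $\Wg(\pi)$ over the bijections that respect the labels \cite{BB}. It vanishes if the two numbers of elements differ. Second, as a series in $1/K$,
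\be\label{known} \Wg(\pi)=\sum_j w_j(\pi)K^{-j}=\sum_{\rm diagrams}(-1)^VK^{V-L}. \ee
The last sum runs over diagrams with $\ell$ direct and $\ell$ partner trajectories whose ends are bonded to each other according to $\pi$. This is the theorem of \cite{BK,N13,N15}.

\subsection{Operator rules}

We write $\otimes$ between operators that are to be inserted at different places along the trajectories. Once all are inserted, they are multiplied in the order in which they are met: from right to left on a direct trajectory and from left to right on a partner. The results, with their factors $t$ and $t'$, take the places of the $X_a$ in (\ref{P}).

Suppose a link joins a direct trajectory with operators $A_x$ to a partner with operators $B_x$. A cell on it contributes $Y(x)=A_x\otimes B_x^\dag$ if the link is parallel, and $Y(x)=A_x\otimes B^\dag_{\bar x}$ if it is antiparallel. Put $\widehat Y=K^{-1}\sum_xY(x)$. The link may contain a string of any number $s$ of independent cells, and its weight is
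\be\label{link} \frac1K\sum_{s\ge0}\widehat Y^s=\Big(K-\sum_xY(x)\Big)^{-1}. \ee

For an encounter, choose a side and give its bonds the label $x$. Each of these $q$ bonds terminates a link, and touches one direct and one partner passage of the encounter. Let $Y_j(x)$ be the pair of operators carried by the two passages at the $j$th bond. Up to $x\mapsto\bar x$, it is the factor that the adjacent link would receive from one more cell. The weight of the encounter is
\be\label{enc} \sum_xY_1(x)\otimes\cdots\otimes Y_q(x)-K, \ee
which does not depend on the side chosen. The term $-K$ inserts no operators.

A chain contributes the operators of its passages, and a Kronecker delta ensuring that the labels of its ends are compatible. We denote by $F_g$ the sum of the finitely many diagrams of order $g$.

These are the usual rules with the operator ordering retained. A link sums the surviving trajectories of every duration. An encounter gives minus the rate at which the joint average over its stretches changes, in units of the inverse Heisenberg time $1/K$. For $M$ ideal channels and $A_x=e^{i\epsilon_a/K}$ in the closed cells, the weights tend as $K\to\infty$ to
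$$\frac{1}{M-i(\epsilon_a-\epsilon_b)}\qquad{\rm and}\qquad -M+i\sum(\epsilon_a-\epsilon_b),$$
as in \cite{MHBH}. Numbers $0<A_x<1$ give the rules for tunnel barriers \cite{whitney,kuipers}. Non-commuting factors of this kind were introduced for spin in \cite{SN}.

\section{Matrix model for the operator rules}

\subsection{The integral}

The rules can be collected into one weight. We display it for the time-reversal symmetric case, with operators $A_x$ on all direct trajectories and $B_x$ on all partners.

Let $Z$ be a square matrix of size $2dN$. Its rows record the internal state of a direct trajectory, its sense of motion and a replica index. Its columns do the same for a partner. Let $J$ exchange the two senses of motion, write $Z^t=JZ^TJ$, and define
\be \mathcal{A}_x={\rm diag}(A_x,A^T_{\bar x})\otimes1_N,\qquad \mathcal{B}_x={\rm diag}(B^*_x,B^\dag_{\bar x})\otimes1_N. \ee
The weight is
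\be\label{model} \prod_x\left[\frac{\det(1-ZZ^t)}{\det(1-\mathcal{A}_xZ\mathcal{B}_x^tZ^t)}\right]^{1/2}=\exp\sum_{q\ge1}\frac{1}{2q}\sum_x\tr\left[(\mathcal{A}_xZ\mathcal{B}^t_xZ^t)^q-(ZZ^t)^q\right], \ee
understood through its Wick expansion. The term $q=1$ gives the covariance $(K-\sum_x\mathcal{A}_x\otimes\mathcal{B}_x)^{-1}$, whose blocks are the links (\ref{link}). The other terms are the encounters (\ref{enc}). A bond between two ends in an ideal lead is an insertion of an element of $Z$. Closed trajectories carry a factor $N$ and are removed by setting $N=0$.

If $A_x=B_x$ equals $0$ in $M$ cells and $1$ in the others, (\ref{model}) reduces to $\det(1-ZZ^t)^{M/2}$, the weight of \cite{N15}. Determinants of this form also arise in Zirnbauer's colour-flavour transformation \cite{zirnbauer}. Our proof works directly with the diagrams, so it needs no continuation in $N$.

\subsection{The conductance}

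As an illustration take (\ref{ex}) with the COE and two ideal leads, each invariant under $x\mapsto\bar x$, having $N_1+N_2=M$ channels. Invariance of the COE under changes of basis in the leads, together with unitarity of $\S$, gives
\be\label{cond} \sum_{y\in{\rm lead}\,1}\ \sum_{x\in{\rm lead}\,2}\langle(\S_{xy})^\dag\S_{xy}\rangle=\frac{N_1N_2}{M}(1-\Co),\qquad \Co=\langle(\S_{xy})^\dag\S_{\bar y\bar x}\rangle\quad(x\neq\bar y). \ee

For a string $w=(x_1,\ldots,x_s)$ write $A_w=A_{x_s}\cdots A_{x_1}$, $\bar w=(\bar x_s,\ldots,\bar x_1)$ and $\int_w=\sum_sK^{-s-1}\sum_{x_1,\ldots,x_s}$. The only first-order diagram for $\Co$ is an antiparallel link. The only second-order diagram has two antiparallel links, joined by an encounter to a parallel loop. Their values are
\begin{align}
\Co_1&=\int_wA^\dag_{\bar w}A_w,\\
\Co_2&=\int_{w_1,w_2,w_3}\Big[\sum_x(A_{\bar w_1}A_{\bar x}A_{w_2}A_xA_{\bar w_3})^\dag A_{w_3}A_{\bar x}A_{w_2}A_xA_{w_1}\nonumber\\
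&\hspace{3cm}-K(A_{\bar w_1}A_{w_2}A_{\bar w_3})^\dag A_{w_3}A_{w_2}A_{w_1}\Big].
\end{align}
The theorem below shows that $\Co=\Co_1+\Co_2+O(\kappa^3/M^3)$, uniformly over all spins, drives and environments.

For isotropic spin-orbit coupling, let $D=1$ and $\sum_x\theta^i_x\theta^j_x=\lambda\delta_{ij}/4$. Send $K\to\infty$ with $\max_x|\vec\theta_x|\to0$. A link of duration $t=s/K$ survives with probability $e^{-Mt}$. It carries a Brownian motion $h$ on $SU(2)$, whose spin-one representation has average $e^{-\lambda t}$. Also $A_{\bar w}=A_w^{-1}$. The integrand of $\Co_1$ is therefore the average of $h^2$, which is $(3e^{-\lambda t}-1)/2$.

In $\Co_2$ the operators $A_x$ and $A_{\bar x}$ only conjugate the loop, whose law is invariant under conjugation. The encounter thus gives $-M$. What remains is the average of $\frac12\tr(h\,h_2^{-1}h\,h_2)$ with $h=h_1h_3$, namely
$$\tfrac14\big(1+3e^{-\lambda(t_1+t_3)}\big)-\tfrac34e^{-\lambda t_2}\big(1-e^{-\lambda(t_1+t_3)}\big).$$
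With $a=1/M$ and $b=1/(M+\lambda)$ we find
\be \Co_1=\frac{3b-a}{2},\qquad \Co_2=-\frac M4\left(a^3-3a^2b+3ab^2+3b^3\right). \ee
At $\lambda=0$ and $\lambda=\infty$, this makes $1-\Co$ agree with the orthogonal and symplectic values $M/(M+1)$ and $2M/(2M-1)$ through order $M^{-2}$. This is the crossover studied in \cite{BCH,SN}. What we add is that its diagrams are the RMT expansion at every order.

\section{Equivalence with RMT}

\noindent{\bf Theorem.} \emph{For every $m$ there are constants $C,c>0$, depending only on $m$, with the following property. For the COE and the CUE, for all $K$ and $d$, for all cell matrices satisfying (\ref{hyp}) and for every $p\ge1$,}
\be\label{main} \Big\|\langle P\rangle-\sum_{g<p}F_g\Big\|\le\left(\frac{C\kappa p}{M}\right)^p. \ee
\emph{Moreover, truncation at an order proportional to $M/\kappa$ leaves an error of at most $Ce^{-cM/\kappa}$.}

\medskip

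The proof has two parts. For trajectories shorter than a fixed fraction of $K/\kappa$, the diagrams converge geometrically to the RMT average. Flux conservation then shows that longer trajectories contribute an exponentially small amount.

In Sections \ref{fixed}--\ref{short} we treat any product of $n\le2m$ blocks $(G_{\tau_a})_{x_ay_a}$ or their adjoints. The cells $x_a,y_a$ are arbitrary, and fixed operators of norm at most one may stand between and around the blocks. The average of such a product is denoted $F_\tau$. We write $F_{\tau,g}$ for the part of $F_g$ in which trajectory $a$ carries exactly $\tau_a$ operators, for each $a$. Both vanish unless the direct and partner trajectories have the same total number $\ell\geq1$ of steps. In that case $|\tau|=\sum_a\tau_a=2\ell-n$. All constants depend only on $m$.

\subsection{Trajectories of fixed length}\label{fixed}

Let $\nu(\pi)$ be the number of cycles of a configuration. Summing over the labels in the Weingarten formula gives
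\be\label{Ftau} F_\tau=\sum_\pi\Wg(\pi)K^{\nu(\pi)}\Omega(\pi). \ee
Here $\Omega(\pi)$ is the operator product, with the deltas of the chains, averaged over the free cell of each cycle. Thus $\|\Omega(\pi)\|\le1$. We claim that
\be\label{Ftg} F_{\tau,g}=K^{-g}\sum_\pi w_{g+\nu(\pi)}(\pi)\,\Omega(\pi). \ee

To see this, substitute (\ref{known}) in (\ref{Ftau}). Each step is replaced by a trajectory of a diagram for $\Wg(\pi)$, whose passages carry no operators. Joining these trajectories along the original passages produces a configuration in which steps are mapped onto steps, each link having weight $1/K$. Its chains are the original ones, and its cycles are of two kinds. The original cycles, which we mark, have any $q\ge1$ and weight $\sum_xY_1(x)\otimes\cdots\otimes Y_q(x)$. The unmarked cycles have $q\ge2$ and weight $-K$. Conversely, given such a marked configuration, cutting all passages in chains and marked cycles recovers $\tau$, $\pi$ and the diagram for $\Wg(\pi)$. The correspondence is therefore a bijection.

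A cycle with $q=1$ joins two consecutive links, both parallel or both antiparallel. Deleting it and merging these links changes neither the other cycles and chains nor the difference between the numbers of links and cycles. After all such deletions we have a diagram, a number $s\ge0$ of deleted cells on each link, and a choice of marked or unmarked for each encounter. The numbers $s$ generate (\ref{link}), and the marks generate the two terms of (\ref{enc}). Comparing orders proves (\ref{Ftg}).

In the Appendix we show that the series for $\Wg$ converges when $K\ge2\ell$, and we bound (\ref{Ftg}). The outcome is
\be\label{crude} F_\tau=\sum_{g\ge1}F_{\tau,g}\quad(K\ge2\ell),\qquad \|F_{\tau,g}\|\le(2\ell)^n3^\ell\left(\frac{4\ell}{K}\right)^g. \ee

\subsection{The size of a diagram}

The bound (\ref{crude}) is useful only when $g$ exceeds $\ell$. For smaller $g$ we need the cancellations in (\ref{enc}). Let
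\be -\frac M2\le\gamma\le\frac K2,\qquad \rho^2=1-\frac\gamma K,\qquad \mu=\max\Big(\gamma,\frac M2\Big). \ee
We shall prove that, for some constant $C_1$,
\be\label{size} \sum_\tau\rho^{|\tau|}\|F_{\tau,g}\|\le\frac1\kappa\left(\frac{C_1\kappa g}{\mu}\right)^g. \ee

We write the value of a diagram as a linear combination of products of \emph{letters}. A letter is an operator $A_x$, a difference $A_x-A_y$, or the adjoint of one of these, and it counts as one unit of time on its trajectory. The \emph{size} of the combination is obtained by replacing each coefficient by its modulus and each letter by $\rho$ times its norm. It bounds the contribution of the diagram to the left side of (\ref{size}), whatever the order of the letters. This is why $d$ will not appear. All the identities used below hold separately for each $\tau$.

By (\ref{hyp}) and the inequality $2\|A\|\|B\|\le\|A\|^2+\|B\|^2$, the size of $\widehat Y$ is at most $\rho^2(1-M/K)$. The size of a link is therefore at most
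\be \frac{1}{K-\rho^2(K-M)}=\frac{1}{\gamma+\rho^2M}\le\frac1\mu. \ee

An encounter appears to have size of order $K$. However, after choosing a side we may write (\ref{enc}) as
\be\label{split} -\sum_{j=1}^q\widehat Y_1\otimes\cdots\otimes\widehat Y_{j-1}\otimes K(1-\widehat Y_j)\otimes1\otimes\cdots\otimes1\;+\;R, \ee
where $R=\sum_xY_1(x)\otimes\cdots\otimes Y_q(x)-K\widehat Y_1\otimes\cdots\otimes\widehat Y_q$. With $f_j=Y_1\otimes\cdots\otimes Y_{j-1}$, telescoping gives
\be R=\sum_{j=2}^q\frac{1}{2K}\sum_{x,y}[f_j(x)-f_j(y)]\otimes[Y_j(x)-Y_j(y)]\otimes\widehat Y_{j+1}\otimes\cdots\otimes\widehat Y_q. \ee
Telescope the two brackets again, into $2(j-1)$ terms and $2$ terms. Each resulting product has two difference letters, and its other letters have norm at most one. By (\ref{hyp}) and the Cauchy--Schwarz inequality, the size of $R$ is at most
\be 2q(q-1)\rho^{2q}\kappa M\le4q^2(3/2)^q\kappa\mu. \ee

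In the $j$th term of the sum in (\ref{split}), the factor $K(1-\widehat Y_j)$ stands next to the link $K^{-1}\sum_s\widehat Y_j^s$ on both of its trajectories. Their product is $1$. This term therefore \emph{cancels} the link, and its remaining letters have size at most $(3/2)^q$.

We must make sure that no link is cancelled from both ends, which could happen with time-reversal symmetry. We therefore expand the encounters one at a time, choosing the sides separately in each term:
\begin{itemize}
\item If the last expansion cancelled a link whose other end lies on an unexpanded encounter, expand that encounter next, using the side that does not contain this end.
\item Otherwise expand any remaining encounter, using either side.
\end{itemize}
At every stage, only the most recently cancelled link can touch an unexpanded encounter, and that link is avoided. Hence all links on the chosen side are still intact.

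In each final term, every encounter has either removed its own link, which saves a factor $1/\mu$, or been replaced by $R$. An encounter thus costs at most $(3/2)^q(q+4q^2\kappa)\mu\le C^q\kappa\mu$. The chains contain at most $2L$ letters, and the values of $q$ add up to at most $L$. The size of the diagram is consequently at most $C^L\kappa^V\mu^{V-L}$. By the Appendix, there are at most $(Cg)^g$ diagrams of order $g$. Together with (\ref{LV}), this proves (\ref{size}).

\subsection{Short trajectories}\label{short}

Fix $\varepsilon>0$ with $2\sqrt e\,C_1\varepsilon\le1/4$ and $12\cdot16^m\varepsilon\le1/4$, and put $\Lambda=\varepsilon K/\kappa$. For now assume $M/\kappa\ge4m/\varepsilon$, so that $\Lambda\ge4m$. Then $|\tau|\le\Lambda$ implies $\ell\le\Lambda\le K/2$. We claim that, for every $g\ge1$,
\be\label{geom} \sum_{|\tau|\le\Lambda}\|F_{\tau,g}\|\le\frac{4^{-g}}{\kappa}. \ee

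If $g\le\Lambda$, use (\ref{size}) with $\gamma=Kg/2\Lambda$. Since $\rho^{-\Lambda}\le e^{\gamma\Lambda/K}=e^{g/2}$, the sum is at most $\kappa^{-1}(2\sqrt e\,C_1\varepsilon)^g$.

If $g>\Lambda$, then $\ell<g$ and there are at most $(2g)^n$ values of $\tau$. By (\ref{crude}) the sum is at most $(2g)^{2n}(12\varepsilon/\kappa)^g\le(12\cdot16^m\varepsilon/\kappa)^g$. This proves (\ref{geom}).

Next define
\be g_*=\Big\lfloor\frac{M}{8C_1\kappa}\Big\rfloor,\qquad T=\Big\lfloor\frac{\Lambda}{4m}\Big\rfloor\ge\frac{\Lambda}{8m},\qquad \eta=e^{-MT/6K}+4^{-g_*}. \ee
Then $\eta\le Ce^{-cM/\kappa}$. Apply (\ref{size}) with $\gamma=-M/2$, for which $\log\rho\ge M/6K$. It gives
\be\label{late} \sum_{|\tau|>T}\|F_{\tau,g}\|\le e^{-MT/6K}\,\frac{4^{-g}}{\kappa}\qquad(g\le g_*). \ee

Expand $F_\tau$ by (\ref{crude}), and use (\ref{late}) for $g\le g_*$ and (\ref{geom}) for $g>g_*$. We obtain
\be\label{I} \sum_{T<|\tau|\le\Lambda}\|F_\tau\|\le\frac\eta\kappa. \ee
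Let $\chi_\tau\in[0,1]$ be any weights equal to $1$ for $|\tau|\le T$ and to $0$ for $|\tau|>\Lambda$. The same splitting gives
\be\label{II} \Big\|\sum_\tau\chi_\tau F_\tau-\sum_{g\le g_*}F_g\Big\|\le\frac\eta\kappa. \ee

\subsection{Long trajectories}

Define $\widetilde X_a$ by inserting in (\ref{S}) the de la Vall\'ee Poussin cutoff
\be \chi(\tau)=\frac1T\,\#\{0\le j<T:\ \tau+j<2T\}, \ee
which equals $1$ for $\tau\le T$ and $0$ for $\tau\ge2T$. Let $\widetilde P$ be (\ref{P}) with every $X_a$ replaced by $\widetilde X_a$. Equation (\ref{II}) applies to $\langle\widetilde P\rangle$, so it remains to compare $\widetilde P$ with $P$.

We replace the factors one by one, starting from the right. Since $\|X_a\|\le2$, every unit vector $v$ satisfies
\be\label{tele} \|\langle P-\widetilde P\rangle v\|\le2^m\sum_a\big\langle\|(X_a-\widetilde X_a)v_a\|^2\big\rangle^{1/2},\qquad v_a=O_a\widetilde X_{a+1}\cdots\widetilde X_mv, \ee
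where $v_m=v$. The vector $v_a$ depends on $U$, but only polynomially.

Suppose that $X_a$ is direct. For a partner the argument is identical, with $U$ and (\ref{cell}) replaced by their adjoints. Let $\psi$ be the vector $v_a$ placed in channel $y_a$, and feed it into the cavity during $T$ consecutive steps. For $k\ge T$ the wave inside is
\be b_k=\sum_{j=0}^{T-1}G_{k-j}\,t'\psi,\qquad b_{k+1}=UAb_k. \ee
By the definition of $\chi$, the vector $T(X_a-\widetilde X_a)v_a$ is the component in channel $x_a$ of $\sum_{k\ge2T}tb_k$. Since (\ref{cell}) has norm at most one, $\|tb_k\|^2\le\|b_k\|^2-\|b_{k+1}\|^2$. Therefore
\be\label{flux} \sum_{k\ge2T}\|tb_k\|^2\le\|b_{2T}\|^2. \ee

Both ensembles are invariant under $U\mapsto e^{i\theta}U$. Under this rotation, $b_k$ is a trigonometric polynomial in $\theta$. Its frequencies lie in an interval of length less than $2mT$, which is translated by one unit when $k$ increases by one. Hence the scalar product of $tb_k$ and $tb_{k'}$ has zero average when $|k-k'|\ge2mT$. Applying this to partial sums, and then using Fatou's lemma and (\ref{flux}), we get
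\be\label{tail} \big\langle\|(X_a-\widetilde X_a)v_a\|^2\big\rangle\le\frac{4mT}{T^2}\sum_{k\ge2T}\langle\|tb_k\|^2\rangle\le\frac{4m}{T}\langle\|b_{2T}\|^2\rangle. \ee

Now $b_{2T}=\sum_{T<\tau\le2T}G_\tau t'\psi$. Its mean square norm is a sum over the $K$ cells in which the wave may be found. For each cell, the summand is a combination of matrix elements $v^\dag F_\tau v$ with coefficients in $[0,1]$. These $F_\tau$ have at most $2m$ factors, and $T<|\tau|\le4mT\le\Lambda$. By (\ref{I}), $\langle\|b_{2T}\|^2\rangle\le K\eta/\kappa$. The right side of (\ref{tail}) is therefore at most $32m^2\eta/\varepsilon$, and $K$ has dropped out.

Combining this with (\ref{tele}) and (\ref{II}) gives
\be\label{exp} \Big\|\langle P\rangle-\sum_{g\le g_*}F_g\Big\|\le Ce^{-cM/\kappa}. \ee
We assumed $M/\kappa\ge4m/\varepsilon$. In the opposite case (\ref{exp}) holds after enlarging $C$, because $\|P\|\le2^m$ and, by (\ref{size}), $\sum_{g\le g_*}\|F_g\|\le1$. This is the second statement of the theorem.

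\subsection{Truncation at any order}

Put $y=M/\kappa$. By (\ref{size}) with $\gamma=0$, we have $\|F_g\|\le a_g=(2C_1g/y)^g$.

If $p\le g_*$, the ratios $a_{g+1}/a_g$ are at most $e/4$ for $g<g_*$. Hence $\sum_{g=p}^{g_*}a_g\le4a_p$.

If $p>g_*$, then $16C_1p/y>2$. Hence $\sum_{g<p}a_g\le(16C_1p/y)^p$.

Finally, $e^{-cy}\le(p/cy)^p$ for all $p\ge1$. In both cases (\ref{exp}) implies (\ref{main}), and the theorem is proved.

\medskip

Terms that are exponentially small in $M$ do occur in RMT, as is known for tunnel barriers \cite{oliveira,review}. For a simple instance take the CUE with $d=1$, and give every cell a barrier with $A_x=\sqrt{R_0}$ and $t_x=t'_x=\sqrt{1-R_0}$. Then $M=K(1-R_0)$, and $\langle|\tr\,U^k|^2\rangle=\min(k,K)$ gives $\langle|\tr(\S-r)|^2\rangle=1-R_0^K$. At fixed $R_0$, no series in $1/M$ can detect the second term.

\section{Conclusions}

The equivalence between semiclassical diagrams and RMT survives when the weights of links and encounters are non-commuting operators. It holds to all orders for all polynomial transport statistics, in the presence of spin-orbit coupling, periodic driving or an environment. The error bound depends on the system only through $M/\kappa$. In particular it allows the limit $K\to\infty$ of long dwell times, even when the internal dimension grows without bound at the same time.

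As in earlier equivalence proofs, we have taken the diagrammatic rules as given and have not derived them rigorously for a deterministic cavity. Ehrenfest time effects are absent from the model. The bound is informative only for $\kappa\ll M$. This includes the whole crossover region $\kappa\sim1$, but not arbitrarily strong coupling at fixed $M$. Superconducting contacts are also not covered, because a single trajectory then involves both $U$ and $U^*$, and the phase rotation used for long trajectories no longer measures time.

\section*{Appendix}

We prove the two counting estimates used above. Fix $\tau$, with $\ell$ direct steps. The partner steps, pulled back by $\pi$, form a perfect matching $\mm$ of the $2\ell$ direct ports. We first show that, for each $\mm$ and each $u\ge1$,
\be\label{count} \sum_{\pi\ {\rm giving}\ \mm}u^{\nu(\pi)}\le(2\ell)^n(u+2\ell)^\ell. \ee

Close every trajectory by an extra passage between its ends. The direct passages then form a perfect matching $\alpha$ of the direct ports, and the pulled-back partner passages form another one, $\beta$. Following $\mm$ and $\beta$ alternately recovers $\pi$, once we know the preimage of the first port of each partner trajectory. There are at most $(2\ell)^n$ choices for these preimages. The union of $\alpha$ and $\beta$ has at least $\nu(\pi)$ loops, and
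$$\sum_\beta u^{\rm loops}=u(u+2)\cdots(u+2\ell-2).$$
This proves (\ref{count}).

In a diagram, $\mm$ is the matching formed by the direct steps, $\ell=L$ and $\nu=V$. There are at most $L^n$ choices of $\tau$. Taking $u=L$ in (\ref{count}), the number of diagrams with $L$ links and order $g$ is at most
$$L^n(2L)^n(3L)^LL^{-V}=L^n(2L)^n3^LL^g.$$
Since $L<2g$, there are at most $(Cg)^g$ diagrams of order $g$.

The Weingarten function depends on $\pi$ only through $\mm$. Number the ports so that the direct steps are $\{1,2\},\{3,4\},\ldots$ For the COE it satisfies \cite{BB,CM}
\be (K+1)\Wg(\mm)=-\sum_{i=1}^{2\ell-2}\Wg\big((i\;\,2\ell-1)\mm\big)+\delta_{\{2\ell-1,2\ell\}\in\mm}\,\Wg(\mm^\downarrow). \ee
Here the transposition acts on the ports, $\mm^\downarrow$ is $\mm$ without the pair $\{2\ell-1,2\ell\}$, and $\Wg(\emptyset)=1$. For the CUE, $\mm$ matches entries to exits, and the same relation holds with $K$ on the left and only $\ell-1$ transpositions on the right.

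In both cases the numbers $e_{\ell,j}=\sum_\mm|w_j(\mm)|$ obey $e_{\ell,j+1}\le(2\ell-1)e_{\ell,j}+e_{\ell-1,j}$. Therefore
\be\label{major} \sum_\mm\sum_j|w_j(\mm)|\,u^{-j}\le\prod_{k=1}^\ell\frac{1}{u-2k+1}\qquad(u>2\ell-1). \ee
This gives the convergence claimed in (\ref{crude}). Multiplying (\ref{count}) and (\ref{major}) at $u=4\ell$ yields
$$\sum_\pi\sum_j|w_j(\pi)|\,(4\ell)^{\nu(\pi)-j}\le(2\ell)^n3^\ell.$$
Keeping only the terms with $j=g+\nu(\pi)$ and using (\ref{Ftg}), we obtain the bound in (\ref{crude}).

\end{document}
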